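# Radiative Quark Jet Function with an External Gluon beyond Two Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** The radiative quark jet function with an external gluon governs soft-quark effects in $gg\to h$ production and in other subleading-power processes. It is known explicitly through two loops. We compute its terms with the highest power of the flavor number $n_f$ at every loop order, exactly in the dimensional regulator and for both color structures. We derive the renormalized function in this limit to all orders, list the three- and four-loop coefficients, and find a double renormalon pole that is absent for an external photon. We also show that at leading color the evolution equation is local to all orders and is fixed by known anomalous dimensions. This determines all three-loop logarithms at leading color.

## 1 Introduction

Beyond leading power in soft-collinear effective theory (SCET), a collinear quark can turn into a collinear gluon by emitting a soft quark [1]. The collinear loop corrections to this transition form the radiative jet function $J_g$. Liu, Neubert, Schnubel and Wang [2] define it by

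$$
\int d^dx\,e^{ip_s\cdot x_-}\langle g(k,a)|\,T\,(W_n^\dagger i\not{D}_n^\perp\xi_n)(x)\,(\bar\xi_nW_n)(0)\,|0\rangle
=g_s t_a\not{\varepsilon}_\perp^{\,*}\,\frac{\not{n}}{2}\,\frac{i\bar n\cdot k}{p^2+i0}\,J_g(p^2)\,. \tag{1.1}
$$

Here $\xi_n$ is the collinear quark field and $W_n$ is a Wilson line along $\bar n$. The total momentum is $p=k+q$, with $q=(n\cdot p_s)\,\bar n/2$. The function enters the factorization of light-quark induced $gg\to h$ production [3] and of gluon thrust [4].

In [2], $J_g$ was computed through two loops and evolved with its one-loop anomalous dimension. Beneke, Ji and Wang [5] later renormalized the associated soft operator at one loop and tested an ansatz for higher orders. The photon analogue [6] has recently reached three loops [7, 8], as has its evolution kernel [7, 9], but these results do not include the non-abelian couplings of an external gluon. The three-loop splitting amplitudes of [10] contain $J_g$ implicitly in their soft-quark limit. We know of no explicit three-loop expression for $J_g$, and of no result at higher orders.

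We go beyond two loops in two limits. In Sections 2 and 3 we calculate the coefficients of $C_F(T_Fn_f)^{L-1}$ and $C_A(T_Fn_f)^{L-1}$ for every loop order $L$. The first is shared with the photon case. The second does not follow from dressing a gluon propagator, because a quark triangle joined to two bubble chains contributes at the same order. The closest earlier calculation of this type is that of Grozin and Neubert for the chromomagnetic moment of a heavy quark [11], where the external gluon is expanded about zero momentum. In Section 4 we find the anomalous dimension to all orders at leading color. We do not obtain the complete three-loop function.

## 2 All-loop calculation of the bare jet function

With $d=4-2\epsilon$, $Q=-p^2-i0$ and $g_s^2/(4\pi)^{d/2}=e^{\epsilon\gamma_E}\alpha_{s,0}/4\pi$, the bare function has the expansion

$$
J_g^{(0)}(p^2)=1+\sum_{L\ge1}\Big(\frac{\alpha_{s,0}}{4\pi}\Big)^LQ^{-L\epsilon}\,J^{(0)}_{g,L}\,. \tag{2.1}
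$$

Throughout we abbreviate $\bar x=1-x$, $\bar y=1-y$, $h=1/(1-\epsilon)$, $\kappa=1+h$ and $\beta_f=-\frac43T_Fn_f$.

We use the gauge $\bar n\cdot A=0$ and multiply (1.1) by a spinor $\bar\chi$ with $\bar\chi\not{q}=0$. Then $J_g$ is the QCD amplitude for $\bar\xi_n(0)$ to create a gluon $k$ and a quark $q$, divided by its tree value.

A diagram of order $n_f^{L-1}$ has one loop left when its quark loops are shrunk to points. Corrections on the external legs are scaleless, so three topologies remain: the quark self-energy, the abelian vertex correction, and the graph with a three-gluon vertex. In the last one the quark triangle must be added to the vertex. Its $d^{abc}$ part cancels by Furry's theorem. The dressed gluon propagator is

$$
\frac{i}{l^2\,[1+\Pi(l^2)]}\bigg[\sum_ie_i^\mu(l)\,e_i^\nu(l)+\frac{l^2q^\mu q^\nu}{(q\cdot l)^2}\bigg],\qquad e_i(l)=e_i-\frac{e_i\cdot l}{q\cdot l}\,q\,, \tag{2.2}
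$$

where the $e_i$ are orthonormal transverse vectors and

$$
\Pi(l^2)=\Pi_0\,(-l^2)^{-\epsilon},\qquad \Pi_0=-\frac{\alpha_{s,0}}{4\pi}\frac{\beta_f}{\epsilon}D(\epsilon),\qquad D(\epsilon)=6e^{\epsilon\gamma_E}\frac{\Gamma(1+\epsilon)\Gamma^2(2-\epsilon)}{\Gamma(4-2\epsilon)}\,. \tag{2.3}
$$

In each diagram the incoming quark emits a gluon of momentum $l+k$ and continues with momentum $q-l$. We define

$$
A=-l^2,\qquad B=-(l+k)^2,\qquad C=-(q-l)^2,\qquad x=-\frac{q\cdot l}{q\cdot k}\,. \tag{2.4}
$$

Then $C=A+xQ$, and the transverse momentum $l_\perp=l_ie_i$ obeys $\mathbf l^2\equiv l_il_i=\bar xA+xB$. Terms in which $C$ cancels are scaleless, so we may set $C=0$ in numerators.

Only one type of integral is needed. Introduce Feynman parameters $x$, $\bar xt$ and $\bar x(1-t)$ for $B$, $C$ and $A$. Since $q^2=0$, the first of them replaces the variable $x$ of (2.4), and

$$
\int\!\frac{d^dl}{i\pi^{d/2}}\,\frac{F(x)}{A^{u-\epsilon-\nu}B^{1+\nu}\,C}
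=\frac{\pi Q^{-u}}{\sin\pi u}\,\frac{\int_0^1dx\,x^{\nu-u}\,\bar x^{-\epsilon-\nu}F(x)}{\Gamma(1+\nu)\,\Gamma(1-\epsilon-\nu)}\,. \tag{2.5}
$$

This vanishes for $\nu=-1$. At $L$ loops we have $u=L\epsilon$. With

$$
\tau=1-u-\epsilon,\qquad G(\nu)=\frac{\Gamma(1-u+\nu)}{\Gamma(1+\nu)},\qquad \mathcal N=\frac{\pi Q^{-u}}{\sin\pi u\;\Gamma(1+\tau)}\,, \tag{2.6}
$$

the integrals with $F=1,\ x,\ 1/x,\ 1/\bar x$ equal $\mathcal N G(\nu)$ times $1,\ \frac{1-u+\nu}{1+\tau},\ \frac{\tau}{\nu-u},\ -\frac{\tau}{\nu+\epsilon}$, respectively.

For the Dirac algebra we write $\not{e}_i=i\sigma_i$ and $\hat l=l_i\sigma_i$, and take the external polarization to be $e_m$. Between $\bar\chi$ and the projector $\not{k}\not{q}/p^2$, the product $(\not{q}-\not{l})\not{e}_j(l+k)$ reduces to

$$
E_j=\hat l\,\sigma_j+2x\,l_j/\bar x\,. \tag{2.7}
$$

We average over the direction of $l_\perp$ and use $\sigma_j\sigma_m\sigma_j=2\epsilon\,\sigma_m$. The numerator of the abelian vertex correction becomes

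$$
\sigma_j\Big[\hat l\sigma_mE_j-\frac{\bar x}{x}\,\mathbf l^2\sigma_m\sigma_j-2l_j\sigma_m\hat l\Big]\to2\mathbf l^2\Big(\frac{x}{\bar x}-\frac\epsilon x\Big)\sigma_m\,,
$$

and its third denominator is $-(q-l-k)^2=\mathbf l^2/x$ at $C=0$. The self-energy is a single trace. Writing $\Pi_A=\Pi_0A^{-\epsilon}$ and $\Pi_B=\Pi_0B^{-\epsilon}$, the three graphs give

$$
J_g^{(0)}=1+\frac{g_s^2}{(4\pi)^{d/2}}\int\!\frac{d^dl}{i\pi^{d/2}}\,\frac{1}{BC\,(1+\Pi_B)}\bigg[C_F\,\Sigma+\Big(C_F-\frac{C_A}2\Big)\Lambda+\frac{C_A}{2}\,\frac{V}{A\,(1+\Pi_A)}\bigg], \tag{2.8}
$$

$$
\Sigma=2(1-\epsilon)\frac BQ-\frac{2(1+x^2)}{\bar x}+2\epsilon\bar x\,,\qquad \Lambda=\frac{2x^2}{\bar x}-2\epsilon\,.
$$

Here $V$ is the three-gluon vertex, including the triangle, contracted with the quark line. We show in Appendix A that

$$
V=2(1+x)\big[B(1+\Pi_B)-A(1+\Pi_A)\big]+\frac{4A}{\bar x}(1+\Pi_A)+\frac{2A}{x}(1+\Pi_B)-\Pi_0A\,\mathcal R\,, \tag{2.9}
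$$

$$
\mathcal R=\Big\langle\frac Ax\big[2+h\bar y(1-\kappa y)\big]+\frac B{\bar x}\big[2+hy(1-\kappa\bar y)\big]+2B+h(B-A)\bar y\Big\rangle\,,
$$

where $\langle w\rangle=\epsilon\int_0^1dy\,w(y)\,(\bar yA+yB)^{-1-\epsilon}$.

In every term of (2.9) except the last, one of the two chains cancels. The term proportional to $B(1+\Pi_B)$ is scaleless. The coefficient of $C_A/2$ in the integrand of (2.8) is therefore

$$
\frac1{BC}\bigg[\frac{2/\bar x+2\epsilon}{1+\Pi_B}+\frac{2}{x\,(1+\Pi_A)}-\frac{\Pi_0\,\mathcal R}{(1+\Pi_A)(1+\Pi_B)}\bigg]. \tag{2.10}
$$

Let $G_r=G(r\epsilon)$. By (2.5), the coefficient of $(-\Pi_0)^{L-1}$ in the first two terms integrates to $\mathcal N\,[(2\epsilon-2\tau/u)\,G_{L-1}-2\tau G_0/u]$.

For the last term we separate $\bar yA$ from $yB$ by a Mellin–Barnes integral and integrate over $y$. The weights $1$, $\bar y$, $\bar y(1-\kappa y)$ and $y(1-\kappa\bar y)$ turn into $1$, $1+hs$, $(1+hs)^2$ and $h^2s^2$, so that

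$$
\mathcal R=A^{-\epsilon}\!\int\!\frac{ds}{2\pi i}\,\mathcal K(s)\Big(\frac AB\Big)^{s}\bigg\{\frac{A}{xB}\big[2+h(1+hs)^2\big]+\frac{2+h^3s^2}{\bar x}+2+h\Big(1-\frac AB\Big)(1+hs)\bigg\}. \tag{2.11}
$$

The kernel is $\mathcal K(s)=\pi\cot\pi(s-\epsilon)-\pi\cot\pi s$, and the contour is $\mathrm{Re}\,s=-\frac12$. We take $\epsilon$ small and positive and continue analytically at the end.

Place $r-1$ bubbles on the line $B$ and $L-1-r$ on the line $A$, with $r=1,\dots,L-1$. Then (2.5) applies with $\nu=s+(r-1)\epsilon$, and all $x$ integrals converge on the contour. Using $G(\nu+1)=G(\nu)\,\frac{1-u+\nu}{1+\nu}$, the loop integral becomes

$$
\mathcal N\!\int\!\frac{ds}{2\pi i}\,\mathcal K(s)\,G(\nu)\bigg\{2+h-\frac{uh^2r\epsilon}{\nu+1}-\tau\,(2+h^3r^2\epsilon^2)\Big[\frac1{\nu+\epsilon}-\frac1{\nu+1}\Big]\bigg\}. \tag{2.12}
$$

The kernel has period one and falls exponentially along the contour. Let $X(\nu)$ be analytic and polynomially bounded for $|\mathrm{Re}\,s|\le\frac12$. Shifting the contour by one unit crosses only the poles at $s=0$ and $s=\epsilon$, which gives

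$$
\int\!\frac{ds}{2\pi i}\,\mathcal K(s)\,\big[X(\nu)-X(\nu+1)\big]=X\big((r-1)\epsilon\big)-X(r\epsilon)\,.
$$

The three structures $G$, $\frac{G}{\nu+1}$ and $G\big[\frac1{\nu+\epsilon}-\frac1{\nu+1}\big]$ in (2.12) are differences of this form. They correspond to $X=-\frac{\nu G}{1-u}$, $X=\frac Gu$ and $X=S$, where

$$
S(\nu)=\sum_{j=0}^\infty G(\nu+j)\Big[\frac1{\nu+j+\epsilon}-\frac1{\nu+j+1}\Big]-G(-\epsilon)\,\pi\cot\pi(\nu+\epsilon)\,. \tag{2.13}
$$

The series is a ${}_3F_2$ function at unit argument and converges for $\mathrm{Re}\,u>-1$. The periodic second term removes its pole at $\nu=-\epsilon$.

The $C_F$ part of (2.8) follows directly from (2.5). Collecting all terms, with $S_r=S(r\epsilon)$, we obtain

$$
J^{(0)}_{g,L}\Big|_{n_f^{L-1}}=\frac{\beta_f^{L-1}}{L^2\,\epsilon^{L+1}}\,\Phi(\epsilon,L\epsilon)\,,\qquad
\Phi(\epsilon,u)=D^{\,u/\epsilon-1}\,\frac{\pi u}{\sin\pi u}\,\frac{e^{\epsilon\gamma_E}\,\Gamma(1-\epsilon)\,\big(C_FF_F+C_AF_A\big)}{\Gamma(1+u-\epsilon)\,\Gamma(1-u-\epsilon)}\,, \tag{2.14}
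$$

where

$$
\begin{aligned}
F_F&=2-\frac{2(1-\epsilon)\,u^2}{\tau(1+\tau)}\,,\\
F_A&=-1-\frac{G_0}{G_{L-1}}+\frac u\tau\bigg[\epsilon+\frac{(2+h)(u-\epsilon)}{2(1-u)}\bigg]\\
&\quad+\frac{u}{2G_{L-1}}\sum_{r=1}^{L-1}\bigg[(2+h^3r^2\epsilon^2)(S_r-S_{r-1})+\frac{h^2r\epsilon}{\tau}\,(G_r-G_{r-1})\bigg].
\end{aligned} \tag{2.15}
$$

These formulas hold for every $L$ and are exact in $\epsilon$. Together with their renormalized form (3.2), they are our main result.

For $L=1$ one has $F_F=-F_A=2-\epsilon^2/(1-2\epsilon)$, which reproduces the one-loop result of [2]. For $L=2$, let $K_{Fn_f}$ and $K_{An_f}$ be the coefficients of $C_FT_Fn_f$ and $C_AT_Fn_f$. The expansions in Appendix B give

$$
\begin{aligned}
K_{Fn_f}+K_{An_f}={}&-\frac1\epsilon\Big(\frac13+\frac{\pi^2}9\Big)-\Big(\frac{29}9+\frac{5\pi^2}{27}+\frac{14\zeta_3}3\Big)-\Big(\frac{472}{27}+\frac{47\pi^2}{162}+\frac{70\zeta_3}9+\frac{11\pi^4}{54}\Big)\epsilon\\
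&-\Big(\frac{12175}{162}-\frac{41\pi^2}{486}+\frac{350\zeta_3}{27}+\frac{55\pi^4}{162}-\frac{29\pi^2\zeta_3}{27}+62\zeta_5\Big)\epsilon^2+\dots
\end{aligned} \tag{2.16}
$$

Both this sum and $K_{Fn_f}$ itself agree with the appendix of [2] through $\mathcal O(\epsilon^2)$, the highest order given there. That calculation used integration-by-parts reduction and is independent of ours.

## 3 Renormalization of the jet function

We use scheme 1 of [2], in which the prefactor $g_s$ in (1.1) is not renormalized together with $J_g$. Thus

$$
J_g(p^2,\mu)=\int_0^\infty\! dx\,Z_{J_g}\,J_g^{(0)}(xp^2)\,,\qquad \frac{dJ_g(p^2,\mu)}{d\ln\mu}=-\int_0^\infty\! dx\,\gamma_{J_g}\,J_g(xp^2,\mu)\,.
$$

Let $a=\alpha_s(\mu)/4\pi$, $b=\beta_fa$ and $L_p=\ln(Q/\mu^2)$. At fixed $b$, both $J_g^{(0)}-1$ and $Z_{J_g}-\delta(1-x)$ are of order $1/n_f$. To this order the non-local counterterm acts only on the tree-level constant, so renormalization amounts to dropping the poles. We do this by the method of Palanques-Mestre and Pascual [12] (see also [11]).

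Eliminating the bare coupling through $\alpha_{s,0}=\mu^{2\epsilon}\alpha_s/(1+b/\epsilon)$ gives

$$
J_g^{(0)}=1+\frac1{\beta_f}\sum_{L\ge1}\frac{e^{-uL_p}\,\Phi(\epsilon,u)}{L^2\epsilon}\bigg|_{u=L\epsilon}\Big(\frac b{\epsilon+b}\Big)^L,\qquad e^{-uL_p}\Phi=\sum_{j,k\ge0}\Phi_{jk}\,u^j\epsilon^k\,. \tag{3.1}
$$

The Taylor coefficients $\Phi_{jk}$ do not depend on $L$. Indeed, $G$ and $S$ are analytic near the origin, so the summand in (2.15) is $\epsilon$ times a power series in $r\epsilon$, $\epsilon$ and $u$. Each sum $\epsilon\sum_{r=1}^{L-1}(r\epsilon)^k$ is a polynomial in $u$ and $\epsilon$.

At order $b^L$, the coefficient $\Phi_{jk}$ is multiplied by

$$
\epsilon^{\,j+k-1-L}\sum_{i=1}^L(-1)^{L-i}\binom{L-1}{i-1}\,i^{\,j-2}.
$$

The sum equals $(-1)^{L-1}H_L/L$ for $j=0$, where $H_L$ is the harmonic number. It equals $(-1)^{L-1}/L$ for $j=1$, zero for $2\le j\le L$, and $(L-1)!$ for $j=L+1$. The finite part is therefore

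$$
J_g(p^2,\mu)=1+\sum_{L\ge1}a^L\beta_f^{L-1}\bigg[(L-1)!\;\Phi_{L+1,0}+\frac{(-1)^{L-1}}{L}\big(\Phi_{1,L}+H_L\,\Phi_{0,L+1}\big)\bigg]+\mathcal O(1/n_f^2)\,. \tag{3.2}
$$

Only three functions of one variable enter.

The first two come from small $u$. At $u=0$ we have $G=1$ and $S(\nu)=\psi(1+\nu)-\psi(1-\nu-\epsilon)$. A polynomial sum $\sum_{r=1}^{L-1}t(r)$, continued to $L=0$, equals $-t(0)$, and here $t(0)=-4[\psi(1-\epsilon)+\gamma_E]$. Also $G_0/G_{L-1}=1+u\,[\psi(1-\epsilon)+\gamma_E]+\mathcal O(u^2)$. Hence

$$
\Phi(\epsilon,u)=\phi(\epsilon)\bigg\{2(C_F-C_A)\Big[1+\frac{u\ln D}{\epsilon}\Big]+C_A\,u\,\lambda(\epsilon)\bigg\}+\mathcal O(u^2)\,, \tag{3.3}
$$

$$
\phi(\epsilon)=\frac{\Gamma(4-2\epsilon)}{6\,\Gamma(1+\epsilon)\Gamma(1-\epsilon)\Gamma^2(2-\epsilon)}\,,\qquad \lambda(\epsilon)=\psi(1-\epsilon)+\gamma_E-\frac{\epsilon}{2(1-\epsilon)^2}\,.
$$

The third is the limit $\epsilon\to0$, in which the sum over $r$ becomes an integral. One finds $\Phi(0,u)=e^{5u/3}(C_FF_F+C_AF_A)$ with

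$$
\begin{aligned}
F_F&=2-\frac{2u^2}{(1-u)(2-u)}\,,\\
F_A&=-1-\frac{\pi u}{\sin\pi u}+\frac{3u^2}{2(1-u)^2}+\frac{u\,\Gamma(1+u)}2\int_0^u\!d\nu\,\Big[(2+\nu^2)\,S'(\nu)+\frac{\nu\,G'(\nu)}{1-u}\Big].
\end{aligned} \tag{3.4}
$$

The simple poles of (3.1) determine the integral of the anomalous dimension through $\gamma_{J_g}=2a\,\partial_aZ^{[1]}_{J_g}$, where $Z^{[1]}_{J_g}$ is the coefficient of $1/\epsilon$. Summing over $L$ gives

$$
-\int_0^\infty\!dx\,\gamma_{J_g}=2a\Big[2(C_F-C_A)\big(\Omega-\phi\,L_p\big)+C_A\,\phi\,\lambda\Big]_{\epsilon=-b}\,, \tag{3.5}
$$

$$
\Omega(\epsilon)=\frac1\epsilon\bigg[\phi(\epsilon)\ln D(\epsilon)+\int_0^1\!dt\,\frac{\phi(\epsilon)-\phi(t\epsilon)}{1-t}\bigg].
$$

The coefficient of $L_p$ is the known large-$n_f$ cusp anomalous dimension [13], with color factor $C_F-C_A$.

We write the bracket in (3.2) as $(C_F-C_A)\,j_L+C_A\,\Delta_L$. Then $C_Fj_L$ is the photon result, and $\Delta_L$ measures the failure of the one-loop rule $C_F\to C_F-C_A$. For $L=1,2$ we recover the renormalized coefficients of [2]. At three and four loops we find

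$$
\begin{aligned}
j_3={}&\frac{L_p^4}6-\frac{10}9L_p^3+\frac{16}9L_p^2+\Big(\frac{281}{81}-\frac43\zeta_3\Big)L_p-\frac{16507}{1458}+\frac{\zeta_2}9+\frac{20}{27}\zeta_3+\frac32\zeta_4\,,\\[1mm]
\Delta_3={}&\Big(\frac12+\zeta_2\Big)L_p^2-\Big(\frac{14}3+\frac{10}3\zeta_2+6\zeta_3\Big)L_p+12+\frac{55}{18}\zeta_2+\frac{95}9\zeta_3+\frac{61}6\zeta_4\,,\\[1mm]
j_4={}&-\frac{L_p^5}{10}+\frac56L_p^4-\frac{16}9L_p^3-\frac{263}{54}L_p^2+\Big(\frac{4829}{162}-\frac53\zeta_3+\frac32\zeta_4\Big)L_p\\
&-\frac{42013}{972}-\frac{\zeta_2}{12}+\frac{49}{36}\zeta_3-\frac{63}{20}\zeta_5+\frac12\zeta_2\zeta_3\,,\\[1mm]
\Delta_4={}&-\Big(\frac12+\zeta_2\Big)L_p^3+\big(7+5\zeta_2+9\zeta_3\big)L_p^2-\Big(\frac{107}3+\frac{53}6\zeta_2+30\zeta_3+\frac{63}2\zeta_4\Big)L_p\\
&+\frac{1804}{27}+\frac{419}{108}\zeta_2+\frac{86}3\zeta_3+\frac{625}{12}\zeta_4+\frac{181}4\zeta_5+\frac12\zeta_2\zeta_3\,.
\end{aligned} \tag{3.6}
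$$

As a check of (3.2), expanding (2.14) directly for $L=3$ and subtracting the poles gives the same $\Delta_3$.

The large-order behavior is controlled by (3.4), since the remaining terms in (3.2) grow only geometrically. In the disk $|u|\le1$, the function $F_A$ is singular only at $u=\pm1$, and at $u=-1$ it has at most a simple pole. Near $u=1$, (2.13) gives $S(u)\simeq-S(0)\simeq(1-u)^{-2}$. After an integration by parts, the integral in (3.4) is $5/(1-u)^2$ up to terms of order $\ln(1-u)/(1-u)$. Therefore

$$
F_A\simeq\frac4{(1-u)^2}\,,\qquad \Delta_L\simeq4\,e^{5/3-L_p}\,L!\,,\qquad j_L\simeq-2\,e^{5/3-L_p}\,(L-1)!\,. \tag{3.7}
$$

The leading infrared renormalon is thus a double pole for a gluon and a simple pole for a photon.

## 4 RG evolution of the jet function

The one-loop non-local kernel of [2] is proportional to $C_F-C_A/2$, which is suppressed at large $N_c$. We now show that the evolution remains local to all orders for $N_c\to\infty$ at fixed $n_f/N_c$. Unlike the calculation above, the argument takes two standard results as input: SCET factorization and the infrared structure of planar amplitudes.

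Consider the $q\to qg$ splitting amplitude when the quark carries a fraction $z\to0$ of the momentum. After soft gluons are decoupled, it is the convolution of $J_g^{(0)}(\bar n\cdot k\,\omega)/\omega$ with a one-quark matrix element of the soft operator [3, 5]

$$
\big[\bar q_sY_n\big](tn)\;\,t^a\;\big[Y_n^\dagger Y_{\bar n}\big](0)\,. \tag{4.1}
$$

Here the $Y$ are semi-infinite soft Wilson lines, and $\omega$ is conjugate to $t$. The two brackets lie on opposite sides of the external color generator. Any connection between them is non-planar, so at leading color the matrix element is a product of two factors.

The second factor does not depend on $t$. By translation invariance, the first depends on $t$ only through $e^{it\,n\cdot p_s}$, whether or not the quark is on shell. This has two consequences:

- Renormalization does not mix different values of $\omega$. Hence $Z_{J_g}$ and $\gamma_{J_g}$ are proportional to $\delta(1-x)$.
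- For an on-shell quark both factors are scaleless. Hence $J_g^{(0)}$ is the $z\to0$ limit of the bare splitting amplitude divided by its tree value.

A planar color-ordered amplitude with minimally subtracted infrared poles obeys [14, 15]

$$
\frac{d\ln\mathcal M}{d\ln\mu}=\Gamma\sum_{\text{adjacent }(ij)}\ln\frac{-s_{ij}}{\mu^2}+\sum_i\gamma^i\,, \tag{4.2}
$$

where $\Gamma=\Gamma_F^{\rm cusp}=\frac12\Gamma_A^{\rm cusp}$. The collinear anomalous dimensions $\gamma^i$ are normalized as in [15], so that $\gamma^g=-\beta_0a+\dots$

Now divide the amplitude with a collinear quark–gluon pair by the amplitude with their parent quark. The gluon sits between the quark and its former neighbor, so the ratio has anomalous dimension $\Gamma\,[L_p+\ln(1-z)]+\gamma^g$. Taking $z\to0$ and removing the running of the tree-level factor $g_s$ gives, to all orders at leading color,

$$
\gamma_{J_g}=-\big[\Gamma\,L_p+\bar\gamma\big]\,\delta(1-x)\,,\qquad \bar\gamma=\gamma^g-\frac1{2\alpha_s}\frac{d\alpha_s}{d\ln\mu}\,. \tag{4.3}
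$$

All ingredients are known through four loops [16–18].

We expand $\Gamma=\sum_n\Gamma_na^{n+1}$ and $\bar\gamma=\sum_n\bar\gamma_na^{n+1}$. Then $\bar\gamma_0=0$ and

$$
\bar\gamma_1=N_c^2\Big(-\frac{386}{27}+\frac{11\pi^2}{18}+2\zeta_3\Big)+N_cT_Fn_f\Big(\frac{76}{27}-\frac{2\pi^2}9\Big). \tag{4.4}
$$

This agrees with the leading-color part of the two-loop counterterm in [2].

At higher orders, (4.3) and (3.5) test each other. Setting $C_F=C_A/2$ in (3.5) gives $\bar\gamma=2aN_c\,[\phi\lambda-\Omega]_{\epsilon=-b}$ at large $n_f$, that is,

$$
\begin{aligned}
\bar\gamma_2&\ni N_cT_F^2n_f^2\Big(\frac{3728}{729}+\frac{80}{27}\zeta_2-\frac{224}{27}\zeta_3\Big),\\
\bar\gamma_3&\ni N_cT_F^3n_f^3\Big(\frac{75008}{6561}+\frac{64}{81}\zeta_2+\frac{1600}{243}\zeta_3-\frac{512}{27}\zeta_4\Big).
\end{aligned} \tag{4.5}
$$

These are the values of $\gamma_n^g+\beta_n$ from [15, 17, 18], whose $C_F$ terms cancel in the sum. The rational parts arise there as $-\frac{538}{729}+\frac{158}{27}$ and $\frac{63560}{6561}+\frac{424}{243}$. This confirms the pole terms of (2.14) at three and four loops.

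Since (4.3) is local, the evolution equation has the exact solution

$$
J_g(p^2,\mu)=J_g(p^2,\mu_j)\,\exp\int_{\mu_j}^\mu\frac{d\mu'}{\mu'}\Big[\Gamma\big(\alpha_s(\mu')\big)\ln\frac{Q}{\mu'^2}+\bar\gamma\big(\alpha_s(\mu')\big)\Big]. \tag{4.6}
$$

With the two-loop matching condition of [2], this gives the leading-color jet function at next-to-next-to-leading order in RG-improved perturbation theory. That is two orders beyond the solution in [2].

The same equation fixes the three-loop logarithms. Let $c_L$ be the coefficient of $a^L$ in $\ln J_g$ at $L_p=0$. Integrating order by order gives

$$
\begin{aligned}
\ln J_g\big|_{a^3}={}&-\frac{\beta_0^2\Gamma_0}{24}L_p^4+\frac{2\beta_0\Gamma_1+\beta_1\Gamma_0}{12}L_p^3+\Big(\beta_0^2c_1+\frac{\beta_0\bar\gamma_1}2-\frac{\Gamma_2}4\Big)L_p^2\\
&-\Big(\frac{\bar\gamma_2}2+2\beta_0c_2+\beta_1c_1\Big)L_p+c_3\,.
\end{aligned} \tag{4.7}
$$

The result of [2] supplies $c_1=\frac{N_c}2\big(1+\frac{\pi^2}6\big)$ and

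$$
c_2=N_c^2\Big(\frac{95}{81}+\frac{61\pi^2}{72}+\frac{86\zeta_3}9-\frac{19\pi^4}{360}\Big)-N_cT_Fn_f\Big(\frac{268}{81}+\frac{5\pi^2}{18}+\frac{46\zeta_3}9\Big).
$$

By (3.6), the $n_f^2$ part of $c_3$ is $N_c\beta_f^2\,(\Delta_3-\frac12j_3)$ at $L_p=0$.

## 5 Conclusions

We have extended the leading-$n_f$ terms of the radiative quark jet function with an external gluon from two loops to all loops. The bare result (2.14) is exact in $\epsilon$ and in $N_c$. It yields the renormalized function (3.2), the integrated anomalous dimension (3.5), the explicit coefficients (3.6) and the double renormalon pole (3.7). At leading color and for any $n_f/N_c$, the anomalous dimension is given to all orders by (4.3).

The complete three-loop function remains to be determined. At leading color only two numbers are missing, the $N_c^3$ and $N_c^2n_f$ parts of $c_3$. At subleading color we have obtained only the $n_f^2$ term. The remaining three-loop terms could be extracted from the splitting amplitudes of [10]. We have not carried out that extraction, nor compared $j_3$ with the photon results of [7, 8]. Our results at four and more loops lie beyond all of these calculations.

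## Appendix A: Reduction of the quark triangle

In this appendix $(vw)=-v\cdot w$. The incoming gluon momenta are $k_1=-l$, $k_2=l+k$ and $k_3=-k$, and $\Pi(k_3^2)=0$. We use the $d$-dimensional quark-loop vertex of Ahmadiniaz and Schubert, eqs. (3.8)–(3.10) of [19]. After the proper-time integration, its sum with the tree vertex is

$$
\begin{aligned}
V={}&\sum_{\rm cyc}\big[1+\Pi(k_1^2)\big]U_1-\epsilon\,\Pi_0\,\frac{\Gamma(4-2\epsilon)}{\Gamma^2(2-\epsilon)}\int[d\alpha]\,\big[\alpha_3(\alpha_2A+\alpha_1B)\big]^{-1-\epsilon}\\
&\times\Big[\Big(\sum_{i<j}\alpha_i\alpha_j-2\alpha_1\alpha_2\alpha_3\Big)Z_{123}+\sum_{\rm cyc}\alpha_3(1-\alpha_3)\,Z_{12}T_3\Big].
\end{aligned} \tag{A.1}
$$

The integral runs over $\alpha_i\ge0$ with $\sum_i\alpha_i=1$. With $f_i^{\mu\nu}=k_i^\mu\varepsilon_i^\nu-\varepsilon_i^\mu k_i^\nu$, and indices contracted using the product above, the structures are

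$$
\begin{aligned}
&U_1=(\varepsilon_1\varepsilon_2)(k_1\varepsilon_3)-(\varepsilon_1\varepsilon_3)(k_1\varepsilon_2),\qquad Z_{12}=\tfrac12\,\mathrm{tr}\,f_1f_2,\qquad Z_{123}=\mathrm{tr}\,f_1f_2f_3,\\
&T_3=(1-2\alpha_2)(\varepsilon_3k_1)-(1-2\alpha_1)(\varepsilon_3k_2).
\end{aligned}
$$

The relative normalization of the two terms in (A.1) is confirmed by the Ward identity for $\varepsilon_3\to k_3$.

The quark line and the propagators (2.2) supply the polarizations

$$
\varepsilon_1=\sigma_i\,e_i(l),\qquad \varepsilon_2=E_j\,e_j(l+k)+\frac{4xB}{\bar x^2Q}\,q,\qquad \varepsilon_3=e_m,
$$

with $\varepsilon_1$ standing to the left. Their products with the momenta are

$$
\begin{aligned}
&(\varepsilon_1k_2)=-(\varepsilon_1k_3)=\hat l/x,&&(\varepsilon_3k_2)=-(\varepsilon_3k_1)=l_m,\\
&(\varepsilon_2k_1)=-\big[(1+x)A+xB\big]/\bar x,&&(\varepsilon_2k_3)=\big[(1+x)A-xB\big]/\bar x .
\end{aligned}
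$$

In units of $\sigma_m$, the angular average gives

$$
\hat l\,l_m\to\tfrac h2\,\mathbf l^2,\qquad(\varepsilon_1\varepsilon_2)\,l_m\to\Big(\frac h{\bar x}-1\Big)\mathbf l^2,\qquad\hat l\,(\varepsilon_2\varepsilon_3)\to\Big(1+\frac{hx}{\bar x}\Big)\mathbf l^2,\qquad(\varepsilon_1\varepsilon_3)\to1 .
$$

With $\delta=B-A$, $\eta=h-1$ and $P=A/x+B/\bar x$, the structures in (A.1) become

$$
\begin{aligned}
U_1&\to\frac{2A-\eta B}{\bar x}-A+(\eta+x)\delta,& U_2&\to\frac Ax+B+x\delta,\\
\textstyle\sum_iU_i&\to2(1+x)\delta+\frac{2A}x+\frac{4A}{\bar x},& Z_{123}&\to A\delta-\eta AP,\\
Z_{12}T_3&\to\alpha_3\big[hAP+(A+B)\,\mathbf l^2\big],& Z_{23}T_1&\to\alpha_1\big[hAP+\delta\,\mathbf l^2/x\big],
\end{aligned} \tag{A.2}
$$

$$
Z_{31}T_2\to\frac1{\bar x}\Big(\frac{hA}x+\eta\delta\Big)\big[(1+x)\alpha_2A+x(\alpha_1-\alpha_3)B\big].
$$

Set $\alpha_1=(1-\alpha_3)y$ and $\alpha_2=(1-\alpha_3)\bar y$, and integrate over $\alpha_3$. The parameter weights turn into

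$$
\begin{aligned}
\alpha_3^2(1-\alpha_3)&\to1,\\
\alpha_1^2(1-\alpha_1)&\to p_1=\kappa y^2(1+\bar y-3\bar y/\epsilon),\\
\alpha_2^2(1-\alpha_2)&\to p_2=p_1|_{y\leftrightarrow\bar y},\\
\textstyle\sum_{i<j}\alpha_i\alpha_j-2\alpha_1\alpha_2\alpha_3&\to p_3=2+h-3\kappa y\bar y/\epsilon,\\
\alpha_2(1-\alpha_2)(\alpha_1-\alpha_3)&\to p_4=p_1-\kappa y^2-\bar y .
\end{aligned}
$$

The second term of (A.1) is then $-\Pi_0\langle W\rangle$. Using $p_3=1+p_1+p_2+\kappa y\bar y$ and partial fractions in $x$, we find

$$
\begin{aligned}
W={}&x(A+B)\delta+\big[\delta X_1+A(A+B)-\eta\delta X_2\big]+\frac Ax\big[X_1-h\kappa y\bar yA\big]\\
&+\frac1{\bar x}\big[AB\,(2+hy-h\kappa y\bar y)+(2A+\eta B)X_2\big],
\end{aligned} \tag{A.3}
$$

where $X_1=Ap_3+\delta p_1$ and $X_2=Ap_2+Bp_4$.

For any polynomial $\rho(y)$, integration by parts gives

$$
\big\langle\epsilon\,\delta\,\rho-(\bar yA+yB)\rho'\big\rangle=\epsilon\big[\rho(0)A^{-\epsilon}-\rho(1)B^{-\epsilon}\big].
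$$

The choices $\rho=1$, $\rho=y^2(1+\kappa\bar y)/\epsilon$ and $\rho=-\bar y^2(1+\kappa y)/\epsilon$ yield

$$
\delta\langle1\rangle=A^{-\epsilon}-B^{-\epsilon},\qquad\langle X_1\rangle=A\langle2+h\bar y\rangle-B^{-\epsilon},\qquad\langle X_2\rangle=-A^{-\epsilon}. \tag{A.4}
$$

Inserting these into $V=\sum_iU_i+\Pi_AU_1+\Pi_BU_2-\Pi_0\langle W\rangle$ gives (2.9).

## Appendix B: Series expansions

In (2.13), use $\frac{G(\nu+j)}{\nu+j+1}=\frac{G(\nu+j+1)}{\nu+j+1-u}$ and shift $j$ in that term. With $\nu'=\nu+\epsilon$, this gives the manifestly regular form

$$
S(\nu)=\frac{G(\nu)-G(-\epsilon)}{\nu'}+G(-\epsilon)\Big(\frac1{\nu'}-\pi\cot\pi\nu'\Big)-(u+\epsilon)\,G(\nu)\,Y, \tag{B.1}
$$

$$
Y=\sum_{j\ge1}\frac1{(j+\nu)(j+\nu')}\prod_{i=1}^{j-1}\Big(1-\frac u{i+\nu}\Big).
$$

The Taylor coefficients of $Y$ are multiple zeta values. Through weight five,

$$
\begin{aligned}
Y={}&\zeta_2-(\nu+\nu'+u)\zeta_3+\big(\nu^2+\nu\nu'+\nu'^2+u\nu+\tfrac14u\nu'+u^2\big)\zeta_4\\
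&-\big[(\nu+\nu')(\nu^2+\nu'^2)+u^3\big]\zeta_5-u\big[\nu^2+\nu\nu'+\nu'^2+u(\nu+\nu')\big](2\zeta_5-\zeta_2\zeta_3)\\
&-u\nu(\nu+\nu'+u)\big(3\zeta_2\zeta_3-\tfrac{11}2\zeta_5\big)-u\nu(\nu+u)\big(\tfrac92\zeta_5-2\zeta_2\zeta_3\big)+\dots
\end{aligned} \tag{B.2}
$$

For $L=2$ it follows that

$$
\frac{S_1-S_0}{G_1}=2\zeta_2\epsilon+8\zeta_3\epsilon^2+\tfrac{69}2\zeta_4\epsilon^3+(96\zeta_5+10\zeta_2\zeta_3)\epsilon^4+\dots,
$$

which leads to (2.16). At $\epsilon=0$,

$$
\begin{aligned}
\Gamma(1+u)\,[S(u)-S(0)]&=2\zeta_2u+3\zeta_3u^2+7\zeta_4u^3+\tfrac{15}2\zeta_5u^4+\dots,\\
\Gamma(1+u)\,S'(\nu)&=2\zeta_2+3\zeta_3u+\dots,\\
\Gamma(1+u)\,G'(\nu)&=-\zeta_2u-\zeta_3u(u-2\nu)+\dots
\end{aligned}
$$

Equation (3.4) then gives

$$
\begin{aligned}
F_F+F_A={}&\big(\tfrac12+\zeta_2\big)u^2+\big(\tfrac32+3\zeta_3\big)u^3+\big(\tfrac{11}4+\tfrac1{12}\zeta_2+\tfrac{21}4\zeta_4\big)u^4\\
&+\big(\tfrac{33}8-\tfrac14\zeta_2+\tfrac7{12}\zeta_3+\tfrac{15}2\zeta_5\big)u^5+\dots
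\end{aligned} \tag{B.3}
$$

The remaining input for (3.6) and (4.5) is

$$
\ln D=\sum_{k\ge1}\frac{(2/3)^k+2^k-1}{k}\,\epsilon^k+\sum_{k\ge2}\frac{(-1)^k+2-2^k}{k}\,\zeta_k\,\epsilon^k,\qquad \lambda=-\sum_{k\ge1}\Big(\zeta_{k+1}+\frac k2\Big)\epsilon^k,
$$

together with $\phi=e^{\epsilon\gamma_E}/[D\,\Gamma(1-\epsilon)]$.

## References

[1] M. Beneke, A. P. Chapovsky, M. Diehl and T. Feldmann, arXiv:hep-ph/0206152.

[2] Z. L. Liu, M. Neubert, M. Schnubel and X. Wang, arXiv:2112.00018.

[3] Z. L. Liu, M. Neubert, M. Schnubel and X. Wang, arXiv:2212.10447.

[4] M. Beneke, M. Garny, S. Jaskiewicz, J. Strohm, R. Szafron, L. Vernazza and J. Wang, arXiv:2205.04479.

[5] M. Beneke, Y. Ji and X. Wang, arXiv:2403.17738.

[6] Z. L. Liu and M. Neubert, arXiv:2003.03393.

[7] Z. L. Liu, G. Tang and Z.-Y. Wang, arXiv:2611.18206.

[8] Y.-K. Huang, Y. Ji, B.-X. Shi, X. Wang, Y.-M. Wang and Y.-X. Wei, arXiv:2611.18202.

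[9] Y. Ji, B.-X. Shi, X. Wang and Y.-M. Wang, arXiv:2611.18204.

[10] X. Guan, F. Herzog, Y. Ma, B. Mistlberger and A. Suresh, arXiv:2408.03019.

[11] A. G. Grozin and M. Neubert, arXiv:hep-ph/9707318.

[12] A. Palanques-Mestre and P. Pascual, Commun. Math. Phys. **95** (1984) 277.

[13] J. A. Gracey, arXiv:hep-ph/9401214; M. Beneke and V. M. Braun, arXiv:hep-ph/9506452.

[14] G. Sterman and M. E. Tejeda-Yeomans, arXiv:hep-ph/0210130; Z. Bern, L. J. Dixon and V. A. Smirnov, arXiv:hep-th/0505205.

[15] T. Becher and M. Neubert, arXiv:0903.1126.

[16] J. M. Henn, G. P. Korchemsky and B. Mistlberger, arXiv:1911.10174.

[17] A. von Manteuffel, E. Panzer and R. M. Schabinger, arXiv:2002.04617; B. Agarwal, A. von Manteuffel, E. Panzer and R. M. Schabinger, arXiv:2102.09725.

[18] T. van Ritbergen, J. A. M. Vermaseren and S. A. Larin, arXiv:hep-ph/9701390.

[19] N. Ahmadiniaz and C. Schubert, arXiv:1210.2331.
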